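\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand\dC{\mathbb{C}}
\newcommand\dR{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cP{\mathcal{P}}
\newcommand\LP{\mathcal{LP}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{importthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Almost everywhere convergence of Newton's method for entire functions with real zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $g$ be a function in the Laguerre--P\'olya class with infinitely many zeros, and let $f$ be its Newton map. We prove that the Julia set of $f$ has area zero and meets the real axis in a set of length zero. Unless $g$ decays along a zero-free real half-line, $f^n(z)$ converges to a zero of $g$ for almost every complex and almost every real $z$. This extends Barna's theorem from polynomials to entire functions, with no assumption on the spacing or the multiplicities of the zeros. For every real entire function of finite order with finitely many non-real zeros, we show that convergence of finitely many critical orbits implies convergence almost everywhere. Both results come from a general criterion which requires no asymptotic formula for $g$.
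\end{abstract}

\section{Introduction and results}

Let $f$ be a transcendental meromorphic function in the plane, with iterates $f^n$. We write $\cF(f)$ for its \emph{Fatou set}, the largest open set in which the iterates are defined and normal, and $\cJ(f)=\hat\dC\setminus\cF(f)$ for its \emph{Julia set}. A component $U$ of $\cF(f)$ is an \emph{invariant Baker domain} if $f(U)\subset U$ and $f^n\to\infty$ in $U$. It is a \emph{wandering domain} if the sets $f^n(U)$ lie in pairwise distinct components. The basic theory can be found in \cite{B93}.

The \emph{Newton map} of a non-constant entire function $g$ is
\[
f(z)=z-h(z),\qquad\text{where }h=g/g'.
\]
Its fixed points are the zeros of $g$, and all of them are attracting. It is transcendental unless $g=pe^q$ with polynomials $p$ and $q$. Since $f'=gg''/(g')^2$, the critical points of $f$ other than multiple poles are the simple zeros of $g$ and the points of
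\[
\cC:=\{\xi\in\dC:\,g''(\xi)=0,\ g'(\xi)\neq0\}.
\]

We ask when $f^n(z)$ converges to a zero of $g$ for almost every $z$. For polynomials there are two classical answers. First, this holds if the orbit of every point of $\cC$ tends to a zero, because $f$ is then hyperbolic; see Smale \cite{Sm} and \cite[\S6]{B93}. Second, by work of Barna \cite{Ba}, this condition is automatically satisfied for real polynomials with only real zeros. When the zeros are simple, Barna also proved convergence for almost every real starting point; see also \cite{Wong}. We extend both answers to entire functions.

The \emph{Laguerre--P\'olya class} $\LP$ consists of the locally uniform limits of real polynomials with only real zeros. Its non-zero members are the functions
\begin{equation}\label{eq_LP}
g(z)=cz^me^{-\alpha z^2+\beta z}\prod_k\Big(1-\frac z{a_k}\Big)e^{z/a_k}
\end{equation}
with $c,\beta,a_k\in\dR$, $\alpha\ge0$ and $\sum a_k^{-2}<\infty$; see \cite[Chapter VIII]{Le}. A \emph{decaying half-line} of $g$ is a half-line in $\dR$ which contains no zero of $g$ and along which $g$ tends to $0$. Our main result is the following.

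\begin{thm}\label{thm_LP}
Let $g\in\LP$, $g\not\equiv0$, have infinitely many zeros, and let $f$ be its Newton map. Then $\cJ(f)$ has planar Lebesgue measure zero, $\cJ(f)\cap\dR$ has linear Lebesgue measure zero, and $f$ has no wandering domains. Moreover, the following holds.
\begin{enumerate}[(i)]
\item If $g$ has no decaying half-line, then $f^n(z)$ converges to a zero of $g$ for all $z\in\cF(f)$, and hence for almost all $z\in\dC$ and almost all $z\in\dR$.
\item If $g$ has a decaying half-line, then $f$ has exactly one invariant Baker domain, and every orbit in $\cF(f)$ converges to a zero of $g$ or enters this domain.
\end{enumerate}
\end{thm}

Case (i) applies whenever the zeros are unbounded in both directions. It also applies to $\prod(1-z/a_k)$ for every real sequence with $\sum1/|a_k|<\infty$, however irregular. The function $1/\Gamma$ and the Airy function are examples of case (ii).

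Riemann's $\Xi$-function is a real even entire function of order one with infinitely many zeros, and it belongs to $\LP$ if and only if the Riemann hypothesis holds. A non-real zero would attract an open set of starting points. Thus Theorem \ref{thm_LP} has the following consequence.

\begin{cor}
The Riemann hypothesis holds if and only if Newton's method for $\Xi$ converges to a real number for almost every starting point in $\dC$.
\end{cor}

Our second result is the analogue of the first classical answer.

\begin{thm}\label{thm_real}
Let $g$ be a real entire function of finite order with infinitely many zeros, of which only finitely many are non-real, and let $f$ be its Newton map. Then $f^n(\xi)$ converges to a zero of $g$ for all but finitely many $\xi\in\cC$.

Suppose that each of the remaining points of $\cC$ is attracted by an attracting cycle or is eventually mapped into an invariant Baker domain. Then $\cJ(f)$ has Lebesgue measure zero and $f$ has no wandering domains. If $f^n(\xi)$ has a finite limit for every $\xi\in\cC$, then $f^n(z)$ converges to a zero of $g$ for all $z\in\cF(f)$, and hence almost everywhere.
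\end{thm}

Earlier results for transcendental $f$ concern special families. Bergweiler \cite{B93N} treated $g(z)=\int_0^zp(t)e^{q(t)}\,dt+c$ with polynomials $p,q$. Bergweiler and Terglane \cite{BT} treated solutions of $g''+Ag=0$ with rational $A$. Under suitable hypotheses, they obtained convergence on an open dense set. Bergweiler \cite[\S6]{B93} suggested that such results should hold for a much wider class of functions. Convergence almost everywhere was proved by Jankowski \cite{Ja} for $A(z)=1+O(z^{-2})$ and by Wolff \cite{Wo} for the first family. Bara\'nski, Fagella, Jarque and Karpi\'nska \cite{BFJK20} excluded wandering domains for some further explicit Newton maps.

These families depend on finitely many parameters, only finitely many singular values of $f$ fail to be fixed, and $g$ has an asymptotic expansion. In Theorems \ref{thm_LP} and \ref{thm_real} there is no such expansion. In general, infinitely many critical orbits are infinite, and they may come arbitrarily close to $\cJ(f)$.

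We therefore measure distances in a scale determined by $g$ itself. Let
\[
\rho(z)=\rho_g(z):=\inf_{w\in\dC}\max\{|w-z|,\,|h(w)|\}.
\]
Thus $\rho(z)$ is the largest $r$ such that every Newton step starting in the disk $\cD(z,r)=\{w:|w-z|<r\}$ has length at least $r$. We say that $g$ has \emph{bounded local growth} if for every $K>0$ there is $C>0$ such that
\[
|g(w)|\le C|g(z)|\qquad\text{whenever }|w-z|\le K\rho(z).
\]
Let $\cP$ be the set consisting of the zeros of $g$ and the points $f^n(\xi)\in\dC$ with $\xi\in\cC$ and $n\ge0$. In the following criterion, $g$ need not be real.

\begin{thm}\label{thm_general}
Let $g$ be an entire function of bounded local growth whose Newton map $f$ is transcendental. Suppose that there is $\delta>0$ such that
\begin{equation}\label{eq_H}
\cD(p,\delta\rho(p))\subset\cF(f)\qquad\text{for all }p\in\cP\text{ with }g(p)\neq0.
\end{equation}
Then $\cJ(f)$ has Lebesgue measure zero, and every component of $\cF(f)$ is eventually mapped into a component that meets $\cP$.
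\end{thm}

For instance, this yields a complement to \cite{BT} and \cite{Ja}.

\begin{cor}\label{cor_ode}
Let $A\not\equiv0$ be a polynomial, and let $g\not\equiv0$ be a solution of $g''+Ag=0$ with infinitely many zeros. If $f^n(\xi)$ has a finite limit for each zero $\xi$ of $A$ with $g'(\xi)\ne0$, then $f^n(z)$ converges to a zero of $g$ for almost all $z\in\dC$.
\end{cor}

Theorem \ref{thm_general} does not contain Wolff's theorem. Her functions have finite non-zero asymptotic values, which rules out bounded local growth. She also allows critical orbits to tend to non-attracting cycles.

To prove Theorem \ref{thm_general}, we rescale $g$ by $\rho$ and pass to limits, in the spirit of Zalcman \cite{Za}. If the Newton map of the limit is not affine, it has a critical point, and this gives a nearby disk of definite size in $\cF(f)$. If it is affine, we follow the orbit until the picture changes and pull a disk back from there. The concluding density argument is the one used by McMullen \cite{McM}, Stallard \cite{St} and Wolff \cite{Wo}. Continuation of inverse branches along curves, with Koebe estimates, is used in a similar way in \cite{BFJK20}.

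Section \ref{sec_rescaling} introduces the rescaling, and Section \ref{sec_zero} contains the proofs of Theorem \ref{thm_general} and Corollary \ref{cor_ode}. For the functions in Theorem \ref{thm_real}, we prove bounded local growth in Section \ref{sec_logder}, locate the singular values in Section \ref{sec_sing} and verify \eqref{eq_H} in Section \ref{sec_disks}. Theorems \ref{thm_LP} and \ref{thm_real} are deduced in Section \ref{sec_proof}.

\section{Rescaling}\label{sec_rescaling}

Let $g$ be a non-constant entire function. The infimum defining $\rho$ is attained, $\rho$ is $1$-Lipschitz, $\rho\le|h|$, and $\rho$ vanishes exactly at the zeros of $g$. The Lipschitz property shows that for $0<\delta\le1$ and $0<\eta\le\delta/4$,
\begin{equation}\label{eq_incl}
p\in\cD(v,\eta\rho(v))\quad\Longrightarrow\quad\cD(v,\eta\rho(v))\subset\cD(p,\delta\rho(p)).
\end{equation}
If $g(z)\ne0$, we put
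\[
g_z(\zeta):=\frac{g(z+\rho(z)\zeta)}{g(z)}.
\]
The Newton map of $g_z$ is conjugate to $f$ by $\zeta\mapsto z+\rho(z)\zeta$, and $\rho_{g_z}(\zeta)=\rho(z+\rho(z)\zeta)/\rho(z)$. By the definition of $\rho$,
\begin{equation}\label{eq_norm}
g_z(0)=1\qquad\text{and}\qquad\max_{|\zeta|\le1}\left|\frac{g_z'(\zeta)}{g_z(\zeta)}\right|=1.
\end{equation}

The function $g$ has bounded local growth if and only if the family $\{g_z\}$ is locally bounded in $\dC$. Only large $z$ matter here, since near a zero $a$ of multiplicity $m$ we have $\rho(z)\le|z-a|$, and $|g(z)|$ is comparable to $|z-a|^m$. If $g$ has bounded local growth, then every sequence $(z_j)$ with $g(z_j)\ne0$ has a subsequence along which $g_{z_j}$ converges locally uniformly to an entire function. We call this function a \emph{limit function} of $(z_j)$.

\begin{lemma}\label{lemma_limit}
Let $g$ have bounded local growth, and suppose that $g_j:=g_{z_j}\to G$.
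\begin{enumerate}[(i)]
\item $G$ is non-constant, $\rho_{g_j}\to\rho_G$ locally uniformly, and $G$ has bounded local growth.
\item If $a$ is a simple zero of $G$, there is $r>0$ such that $z_j+\rho(z_j)\cD(a,r)$ lies in the basin of a zero of $g$ for large $j$. If $G$ is a polynomial of degree one, this holds for every $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq_norm} we have $|g_j|\ge1/e$ in the closed unit disk. So $G$ also satisfies \eqref{eq_norm} and is non-constant.

Let the infimum defining $\rho_G(\zeta)$ be attained at $w$. There are $w_j\to w$ with $(g_j/g_j')(w_j)\to(G/G')(w)$: take zeros of $g_j$ if $G(w)=0$, and $w_j=w$ otherwise. Hence $\limsup\rho_{g_j}(\zeta)\le\rho_G(\zeta)$. If $0<r<\rho_G(\zeta)$, then $G\neq0$ and $|G'/G|<1/r$ in $\overline{\cD(\zeta,r)}$. The same holds for $g_j$ when $j$ is large, so $\rho_{g_j}(\zeta)\ge r$. Thus $\rho_{g_j}\to\rho_G$, and the convergence is locally uniform because these functions are $1$-Lipschitz. Since all $g_j$ have bounded local growth with the same constants, (i) follows.

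For (ii), choose $r$ such that the Newton map of $G$ sends $\overline{\cD(a,r)}$ into $\cD(a,r/2)$. If $G$ has degree one, every $r$ will do. For large $j$, the Newton map of $g_j$ has the same property, so $\cD(a,r)$ is attracted to a fixed point.
\end{proof}

\begin{lemma}\label{lemma_asympt}
Let $g$ have bounded local growth.
\begin{enumerate}[(i)]
\item If $g$ is transcendental, then $\rho(z)=o(|z|)$ as $z\to\infty$.
\item Unless $g$ is a polynomial of degree one, $f$ has no finite asymptotic values. Consequently, if $V\subset\dC$ is a simply connected domain disjoint from $\cP$, then $f^n$ maps each component of $f^{-n}(V)$ conformally onto $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu(r)=\max_{|z|=r}|g(z)|$. If $\rho(z)\ge c|z|$ for arbitrarily large $z$, then $\mu(2|z|)\le C\mu(|z|)$ for these $z$. But $\log\mu(r)$ is convex in $\log r$, so $\mu(2r)/\mu(r)\to\infty$ for transcendental $g$. This proves (i).

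If $g$ is a polynomial of degree at least two, then $f(z)\to\infty$ as $z\to\infty$. Let $g$ be transcendental, and suppose that $f$ has a finite limit along a curve tending to $\infty$. Then $|h(w)|\sim|w|$ on this curve. Let $G$ be a limit function of a sequence $z_j\to\infty$ on the curve. For each $t\in(0,1)$, the curve meets the circle $|w-z_j|=t\rho(z_j)$ at a point $w_j$, and $\rho(z_j)/h(w_j)\to0$ by (i). So $G'$ has a zero on each circle $|\zeta|=t$. Hence $G$ is constant, contradicting Lemma \ref{lemma_limit}.

The last assertion follows by induction, since $\cP$ is forward invariant and contains the finite critical values of $f$.
\end{proof}

\begin{lemma}\label{lemma_affine}
Let $G$ be a non-constant entire function of bounded local growth. Suppose that $G$ has no simple zeros and that $G''\neq0$ wherever $GG'\neq0$. Then $G(\zeta)/G'(\zeta)=\kappa\zeta+\beta$ with $\kappa\in[0,1/2]$ and $\beta\in\dC$.
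\end{lemma}

\begin{proof}
The Newton map $F$ of $G$ has no finite critical values. By Lemma \ref{lemma_asympt}, it has no finite asymptotic values. So $F:\dC\setminus F^{-1}(\infty)\to\dC$ is a covering, and hence conformal. Its domain is therefore simply connected, which means that $F$ has no poles. Thus $F$ and $G/G'$ are affine. If the slope $\kappa$ of $G/G'$ is not $0$, then $G$ has a zero of multiplicity $1/\kappa$, so $0<\kappa\le1/2$.
\end{proof}

\section{Julia sets of zero measure}\label{sec_zero}

We use Koebe's theorems in the following form \cite{Po}. If $\varphi$ is univalent in $\cD(v,r)$, then
\begin{equation}\label{eq_koebe1}
\varphi(\cD(v,r))\supset\cD\big(\varphi(v),\tfrac14r|\varphi'(v)|\big),\qquad\left|\frac{\varphi''(v)}{\varphi'(v)}\right|\le\frac4r,
\end{equation}
and for $|w-v|=tr<r$,
\begin{equation}\label{eq_koebe2}
\frac{tr}{(1+t)^2}\le\frac{|\varphi(w)-\varphi(v)|}{|\varphi'(v)|}\le\frac{tr}{(1-t)^2}.
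\end{equation}
We also need the main theorem of \cite{BFJK18}.

\begin{importthm}[Bara\'nski, Fagella, Jarque, Karpi\'nska]
The Julia set of the Newton map of a transcendental entire function is a connected subset of $\hat\dC$. Equivalently, all Fatou components are simply connected.
\end{importthm}

\begin{lemma}\label{lemma_inj}
Let $f$ be transcendental meromorphic. If infinitely many iterates of $f$ are holomorphic and injective in an open set $W$, then $W\subset\cF(f)$.
\end{lemma}

\begin{proof}
The hypothesis implies that all iterates are holomorphic and injective in $W$. If $W$ meets $\cJ(f)$, it contains a repelling periodic point \cite{B93}, of period $q$ say. Choose a neighbourhood $W'\subset W$ of this point with $W'\subset f^q(W')$. The sets $f^{nq}(W')$ increase, and $f$ is injective on each of them. By Montel's theorem, their union omits at most one point of $\dC$. This contradicts Picard's theorem.
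\end{proof}

From now until the end of the proof of Theorem \ref{thm_general}, we assume its hypotheses, with $\delta\le1$. Let $\cA$ be the set of points whose orbit enters a Fatou component that meets $\cP$. This is a union of Fatou components, so $\partial\cA\subset\cJ(f)$. Also, $z\in\cA$ if and only if $f(z)\in\cA$. The disks in \eqref{eq_H} lie in $\cA$. Put
\[
\cA_\eta:=\{w:\,g(w)\neq0,\ \cD(w,\eta\rho(w))\subset\cA\}.
\]

The \emph{$\rho$-length} of a curve $\gamma$ is $\int_\gamma|dw|/\rho(w)$. For $M\ge4/\delta$, we call a point \emph{$M$-good} if it can be joined to $\cA_{1/M}$ by a curve of $\rho$-length at most $M$. A sequence of points at which $g\ne0$ is \emph{bad} if, for every $M$, only finitely many of its terms are $M$-good. So a set without zeros of $g$ contains no bad sequence precisely if there is an $M$ for which all its points are $M$-good.

\begin{lemma}\label{lemma_pullback}
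For each $M\ge4/\delta$ there is $C\geq1$ with the following property. Let $z\notin\cA$, let $w=f^n(z)$ be $M$-good, and put $s=\rho(w)/|(f^n)'(z)|$. Then there is a curve of length at most $Cs$ from $z$ to a point $z'$ with $\cD(z',s/C)\subset\cA$. For every point $u$ of this curve, $f^n$ is holomorphic and injective in $\cD(u,s/C)$.
\end{lemma}

\begin{proof}
Note that $(f^n)'(z)\neq0$, since the orbit of $z$ avoids $\cP$. Let $\gamma$ be a curve from $w$ as in the definition of goodness, stopped at its first point in $\cA_{1/M}$. If $v\in\gamma$ is not the endpoint, then $\cD(v,\rho(v)/M)$ contains no point of $\cP$, by \eqref{eq_H} and \eqref{eq_incl}. By continuity, the same holds at the endpoint. So the branch $\varphi$ of $f^{-n}$ with $\varphi(w)=z$ can be continued along $\gamma$, and it is univalent in each of these disks.

By \eqref{eq_koebe1}, the function $\log(\rho|\varphi'|)$ changes along $\gamma$ at a rate of at most $(1+4M)/\rho$. Hence $s/K\le\rho|\varphi'|\le Ks$ on $\gamma$, where $K=\exp(M(1+4M))$. Thus $\varphi(\gamma)$ has length at most $MKs$, and $\varphi(\cD(v,\rho(v)/M))$ contains $\cD(\varphi(v),s/(4MK))$. We take $C=4MK$.
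\end{proof}

\begin{lemma}\label{lemma_density}
Let $z\notin\cA$, and suppose that for some $M$, infinitely many of the points $f^n(z)$ are $M$-good. Then $z$ belongs to $\cJ(f)$ and is not a point of density of $\cJ(f)$. If $g$ and $z$ are real and the curves in the definition of goodness can be chosen in $\dR$, then $z$ is not a point of linear density of $\cJ(f)\cap\dR$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma_pullback} for these $n\geq1$, and write $s_n$ for $s$. As $f$ is injective in $\cD(z,s_n/C)$, the sequence $(s_n)$ is bounded. The curve given by the lemma contains a point $u_n\in\partial\cA\subset\cJ(f)$. If $s_n\not\to0$, then along a subsequence $u_n\to u\in\cJ(f)$ and $f^n$ is injective in a fixed disk around $u$. This contradicts Lemma \ref{lemma_inj}.

So $s_n\to0$, and $\cD(z,(C+1)s_n)$ contains a disk of radius $s_n/C$ that lies in $\cA$. Hence $z\in\partial\cA$, and $z$ is not a point of density of $\cJ(f)$. In the real case, the inverse branches are real along the curves, so the centres of these disks are real.
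\end{proof}

We now consider points near which $f$ is almost affine. If $g(z)g'(z)\neq0$, let
\[
\Delta(z):=\cD\big(z,\tfrac32|h(z)|\big).
\]
We call such a point $z$ \emph{slow} if $\Delta(z)\cap\cP=\emptyset$, the function $h$ is holomorphic in $\Delta(z)$, and there is $\kappa\in[0,1/2]$ with $|h'-\kappa|\le1/20$ in $\Delta(z)$. In that case,
\[
|h|\ge\Big(1-\frac32\cdot\frac{11}{20}\Big)|h(z)|>\frac{|h(z)|}6\qquad\text{in }\Delta(z).
\]
Thus $\rho\ge|h(z)|/6$ on the segment $[z,f(z)]$. In particular,
\begin{equation}\label{eq_slow}
\rho(z)\le|h(z)|\le6\rho(z),\quad\text{and $[z,f(z)]$ has $\rho$-length at most }6.
\end{equation}

\begin{lemma}\label{lemma_bad}
Let $(z_j)$ be a bad sequence.
\begin{enumerate}[(i)]
\item For each $C>0$ and all large $j$, no disk with radius $\rho(z_j)/C$ and centre in $\overline{\cD(z_j,C\rho(z_j))}$ lies in $\cA$.
\item The point $z_j$ is slow for all large $j$.
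\end{enumerate}
\end{lemma}

\begin{proof}
Subsequences of bad sequences are bad, so we may assume that $g_{z_j}\to G$. Write $\lambda_j(\zeta)=z_j+\rho(z_j)\zeta$.

If (i) fails, there is a disk $\cD(b,r)$ with $G(b)\neq0$ such that $\lambda_j(\cD(b,r))\subset\cA$ along a subsequence. Join $0$ to $b$ by a smooth curve avoiding the zeros of $G$. By Lemma \ref{lemma_limit}, its images under $\lambda_j$ have bounded $\rho$-length, and $\lambda_j(b)\in\cA_\eta$ for a fixed $\eta>0$. This contradicts badness.

By (i) and \eqref{eq_H}, the sets $\lambda_j^{-1}(\cP)$ can accumulate only at zeros of $G$. By (i) and Lemma \ref{lemma_limit}, $G$ has no simple zeros, so $G''\not\equiv0$. Hurwitz's theorem now shows that $G''\ne0$ wherever $GG'\neq0$. By Lemma \ref{lemma_affine}, $G/G'=\kappa\zeta+\beta$ with $\kappa\in[0,1/2]$, and $\beta\neq0$ because $G(0)=1$. Hence $GG'\ne0$ in $\cD(0,2|\beta|)$. In this disk, $h\circ\lambda_j/\rho(z_j)\to\kappa\zeta+\beta$ locally uniformly. This proves (ii).
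\end{proof}

The next lemma controls the derivative along an arbitrarily long slow orbit. No summation of error terms is needed, because the inverse branch is normalised by its values at two consecutive points of the orbit.

\begin{lemma}\label{lemma_transit}
Let $z_k=f^k(z_0)$. If $z_0,\dots,z_n$ are slow, then
\begin{equation}\label{eq_transit}
\frac{\rho(z_0)}{54}\le\frac{\rho(z_n)}{|(f^n)'(z_0)|}\le18\rho(z_0).
\end{equation}
If all $z_k$ are slow, then $z_0$ lies in an invariant component of $\cF(f)$.
\end{lemma}

\begin{proof}
Let $\varphi_n$ be the branch of $f^{-n}$ in $\Delta(z_n)$ with $\varphi_n(z_n)=z_0$. We show by induction that $\varphi_n(z_{n+1})=z_1$. This is trivial for $n=0$.

Let $n\ge1$. There is $\sigma\in[1/2,1]$ with $|f'-\sigma|\le1/20$ in $\Delta(z_{n-1})$. So $f$ is injective in $\Delta(z_{n-1})$, and its inverse $\chi$ is defined in the disk
\[
\cD\big(z_n,\tfrac32(\sigma-\tfrac1{20})|h(z_{n-1})|\big).
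\]
Since $z_n\in\Delta(z_{n-1})$, we have $|z_{n+1}-z_n|\le(\sigma+\frac1{20})|h(z_{n-1})|$. Hence this disk contains $z_{n+1}$, and $\chi(z_{n+1})=z_n$. The maps $\varphi_n$ and $\varphi_{n-1}\circ\chi$ agree near $z_n$. They therefore agree in the intersection of this disk with the concentric disk $\Delta(z_n)$. Thus $\varphi_n(z_{n+1})=\varphi_{n-1}(z_n)=z_1$.

It follows that $\Phi_n(\zeta):=\varphi_n(z_n-h(z_n)\zeta)$ is univalent in $\cD(0,3/2)$, with $\Phi_n(0)=z_0$ and $\Phi_n(1)=z_1$. By \eqref{eq_koebe2},
\[
\frac{|h(z_0)|}9\le|\Phi_n'(0)|=\frac{|h(z_n)|}{|(f^n)'(z_0)|}\le3|h(z_0)|.
\]
Together with \eqref{eq_slow}, this gives \eqref{eq_transit}.

If all $z_k$ are slow, a subsequence of $(\Phi_n)$ converges to a univalent function $\Phi$. The domain $W=\Phi(\cD(0,5/4))$ contains $z_0$ and $z_1$, and it lies in the image of $\Phi_n$ for infinitely many $n$. For these $n$, the map $f^n$ is injective in $W$. By Lemma \ref{lemma_inj}, $W\subset\cF(f)$.
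\end{proof}

\begin{lemma}\label{lemma_Jgood}
There is $M$ such that every point of $\cJ(f)\cap\dC$ is $M$-good.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma_bad}(ii), there is $M_0$ such that every point which is neither slow nor a zero of $g$ is $M_0$-good. Let $z_0\in\cJ(f)$ be slow, and put $z_k=f^k(z_0)$. By Lemma \ref{lemma_transit}, there is $n$ such that $z_0,\dots,z_n$ are slow but $z_{n+1}$ is not. By \eqref{eq_slow}, the point $z_n$ is $(M_0+6)$-good.

Lemma \ref{lemma_pullback} and \eqref{eq_transit} now give a disk in $\cA$ with radius $\rho(z_0)/C$ and centre in $\cD(z_0,C\rho(z_0))$, where $C$ does not depend on $z_0$. By Lemma \ref{lemma_bad}(i), there is no bad sequence of slow points in $\cJ(f)$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_general}]
Let $z\notin\cA$ be such that all $z_n=f^n(z)$ are finite. We claim that $(z_n)$ is not bad. For $z\in\cJ(f)$, this follows from Lemma \ref{lemma_Jgood}.

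Suppose that $z\in\cF(f)$ and that $(z_n)$ is bad. By Lemmas \ref{lemma_bad} and \ref{lemma_transit}, for large $n$ the points $z_n$ are slow and lie in an invariant Fatou component $U$. This component is simply connected and disjoint from $\cP$, so $f$ maps it conformally onto itself. Hence the hyperbolic distance in $U$ between $z_n$ and $z_{n+1}$ is a positive constant. Since $|z_{n+1}-z_n|\le6\rho(z_n)$, there is $K$ such that $\cD(z_n,K\rho(z_n))$ meets $\cJ(f)$ for all large $n$.

Pass to a subsequence with limit function $G$, and choose $r>K$ such that $G\ne0$ on $|\zeta|=r$. As $\cJ(f)$ is connected and contains $\infty$, there are points $w_n\in\cJ(f)$ with $|w_n-z_n|=r\rho(z_n)$. By Lemma \ref{lemma_limit}, we can join $z_n$ to $w_n$ by curves of bounded $\rho$-length. The points $w_n$ are $M$-good by Lemma \ref{lemma_Jgood}, which contradicts badness. This proves the claim.

By Lemma \ref{lemma_density}, $z$ belongs to $\cJ(f)$ and is not a point of density of $\cJ(f)$. The points whose orbit reaches $\infty$ form a countable subset of $\cJ(f)$. Hence $\cF(f)=\cA$, and $\cJ(f)$ has measure zero by the Lebesgue density theorem.
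\end{proof}

For a single orbit, condition \eqref{eq_H} is usually automatic.

\begin{lemma}\label{lemma_oneorbit}
Let $f$ be a transcendental Newton map. If $\xi$ is attracted by an attracting cycle or is eventually mapped into an invariant Baker domain, then there is $\delta>0$ such that $\cD(p,\delta\rho(p))\subset\cF(f)$ for all $p$ in the orbit of $\xi$.
\end{lemma}

\begin{proof}
In the first case, the orbit lies in a compact subset of $\cF(f)$. In the second case, we may assume that $\xi$ lies in the Baker domain $U$. By the Schwarz--Pick lemma, the hyperbolic distance in $U$ between $p$ and $f(p)$ is bounded along the orbit. Applying \eqref{eq_koebe1} and \eqref{eq_koebe2} to a Riemann map sending $0$ to $p$, we see that $U$ contains $\cD(p,\delta|f(p)-p|)$ for a fixed $\delta>0$. Finally, $|f(p)-p|\ge\rho(p)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_ode}]
Put $L=g'/g$. If $g(z)\ne0$, then $|L|\le1/\rho(z)$ in $\cD(z,\rho(z))$. By Cauchy's inequality,
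\[
|A(z)|=|L'(z)+L(z)^2|\le2/\rho(z)^2.
\]
So for large $z$, the scale $\rho(z)$ is bounded, and the functions $B_z(\zeta)=\rho(z)^2A(z+\rho(z)\zeta)$ form a locally bounded family. Since $g_z''+B_zg_z=0$, $g_z(0)=1$ and $|g_z'(0)|\le1$, the functions $g_z$ are locally bounded as well. Thus $g$ has bounded local growth.

Each point of $\cC$ is a zero of $g$ or of $A$, and a finite limit of an orbit is a zero of $g$. Hence $\cP$ lies in the basins of the zeros, and \eqref{eq_H} holds by Lemma \ref{lemma_oneorbit}. Now apply Theorem \ref{thm_general}.
\end{proof}

\section{The logarithmic derivative of $g$}\label{sec_logder}

In the rest of the paper, $g$ is a real entire function of finite order with infinitely many zeros, all but finitely many of them real.

Let $\psi$ be a real meromorphic function that maps the upper half-plane into the lower one. It is well known that its zeros and poles are real, simple and interlacing, that its residues are positive, and that $\psi'<0$ on $\dR$ away from the poles. The Schwarz--Pick lemma gives $|\psi'(w)/\psi(w)|\le1/\im w$. Integrating along a hyperbolic geodesic, we obtain
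\begin{equation}\label{eq_harnack}
\left|\frac{\psi(w)}{\psi(w_0)}\right|^{\pm1}\le2+\frac{|w-w_0|^2}{\im w\cdot\im w_0}\qquad\text{for }\im w,\,\im w_0>0.
\end{equation}

The following factorisation is due to Levin and Ostrovskii \cite{LO}; see also \cite{BEL}. We recall the short proof.

\begin{lemma}\label{lemma_LO}
We have $g'/g=R\psi$, where $R$ is a real rational function and $\psi$ is a real meromorphic function that maps the upper half-plane into the lower one.
\end{lemma}

\begin{proof}
List the distinct real zeros $a_k$ of $g$ in increasing order, and choose zeros $b_k\in(a_k,a_{k+1})$ of $g'$. Put
\[
\psi(z)=-\prod_{a_kb_k>0}\frac{1-z/b_k}{1-z/a_k}.
\]
The product converges because $\sum|1/a_k-1/b_k|<\infty$. For $\im z>0$, the argument of the $k$th factor is the angle under which $[a_k,b_k]$ is seen from $z$. The sum of these angles lies in $(0,\pi)$, so $\im\psi(z)<0$.

The function $R=g'/(g\psi)$ has finitely many poles. By the lemma on the logarithmic derivative and \eqref{eq_harnack}, its Nevanlinna proximity function is $O(\log r)$. Hence $R$ is rational.
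\end{proof}

\begin{lemma}\label{lemma_growth}
The function $g$ has bounded local growth.
\end{lemma}

\begin{proof}
Let $z_j\to\infty$ with $g(z_j)\neq0$. We have to find a locally bounded subsequence of $g_j:=g_{z_j}$. By symmetry, we may assume that $\im z_j\ge0$. Put $r_j=\rho(z_j)$, $b_j=-z_j/r_j$ and $\tau_j=\im z_j/r_j$. In the variable $\zeta$, the origin corresponds to $b_j$ and the real axis to the line $\im\zeta=-\tau_j$. Since $g$ has a zero, $r_j\le|z_j|+O(1)$. Passing to a subsequence, we have $\tau_j\to\tau\in[0,\infty]$ and $b_j\to b\in\hat\dC$ with $|b|\ge1$.

Let $\zeta$ range over a compact subset of $\dC\setminus\{b\}$. In what follows, $j$ is large and $C$ denotes constants that depend on this set but not on $j$. The number $|z_j+r_j\zeta|=|z_j||1-\zeta/b_j|$ is comparable to $|z_j|$, so
\[
|R(z_j+r_j\zeta)|\le C|R(z_j+ir_j/2)|.
\]
By \eqref{eq_norm}, we have $|(g_j'/g_j)(i/2)|\le1$ and $|g_j(i/2)|\le e$. Thus Lemma \ref{lemma_LO} and \eqref{eq_harnack} give
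\[
\left|\frac{g_j'(\zeta)}{g_j(\zeta)}\right|\le C\left(1+\frac1{\im\zeta+\tau_j}\right)\qquad\text{if }\im\zeta>-\tau_j.
\]
We integrate from $i/2$ upwards to a fixed large height, then horizontally, and then downwards to $\zeta$. These paths stay in a fixed compact subset of $\dC\setminus\{b\}$. Using the symmetry of $|g|$ for points below the line $\im\zeta=-\tau_j$, we obtain
\[
\log|g_j(\zeta)|\le C\left(1+\log^+\frac1{|\im\zeta+\tau_j|}\right).
\]
The area integral of the right-hand side over a compact set is bounded independently of $j$. By the sub-mean value inequality, $(g_j)$ is locally bounded in $\dC\setminus\{b\}$. By the maximum principle, it is locally bounded in $\dC$.
\end{proof}

\begin{lemma}\label{lemma_reallimit}
Suppose that $g$ has infinitely many positive zeros, and let $G$ be a limit function of a real sequence $x_j\to+\infty$. Then $G$ is real, and $\im(G'/G)\le0$ in the upper half-plane. If $t\in\dR$, $G(t)\neq0$ and $G'(t)=0$, then $G(t)G''(t)<0$. The same holds on the negative side.
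\end{lemma}

\begin{proof}
The residues of $g'/g$ and of $\psi$ are positive, so $R(x)>0$ for large $x>0$. By Lemma \ref{lemma_asympt}, $\rho(x_j)=o(x_j)$. Thus $\arg R(x_j+\rho(x_j)\zeta)\to0$, and the first claim follows from Lemma \ref{lemma_LO}. If $G'/G$ vanishes at $t$, it is non-constant, because $G$ is non-constant. It then maps the upper half-plane into the lower one, so $G''(t)/G(t)=(G'/G)'(t)<0$.
\end{proof}

\section{The singular values of $f$}\label{sec_sing}

By Lemmas \ref{lemma_asympt} and \ref{lemma_growth}, $f$ has no finite asymptotic values. For the critical points we use Barna's monotonicity argument.

\begin{lemma}\label{lemma_barna}
Let $T\subset\dR$ be an open interval in which $g'\ne0$, and let $a\in\overline T$ be a zero of $g$. Let $\xi\in T$ be such that $g'(x)g''(x)$ has the sign of $\xi-x$ in $T$. Let $I$ be the open interval between $a$ and $\xi$. Then
\[
I=\{x\in T:\,g(x)g''(x)>0\}.
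\]
Moreover, $f'>0$ in $I$, $f(\overline I)\subset\overline I$, and all orbits in $\overline I$ converge monotonically to $a$.
\end{lemma}

\begin{proof}
In $T$, the product $g(x)g'(x)$ has the sign of $x-a$. So $g(x)g''(x)$ and $f'(x)$ have the sign of $(x-a)(\xi-x)$, while $f(x)-x$ has the sign of $a-x$. Since $f(a)=a$, the lemma follows.
\end{proof}

We call an open interval $T$ \emph{regular} if its endpoints are consecutive real zeros of $g'$, its closure contains a zero $a$ of $g$, and $g''$ has exactly one zero $\xi$ in $T$. Then $|g'|$ vanishes at both ends of $T$ and has no critical point other than $\xi$. So Lemma \ref{lemma_barna} applies.

\begin{lemma}\label{lemma_regular}
All but finitely many of the intervals between consecutive real zeros of $g'$ are regular. All but finitely many points of $\cC$ lie in regular intervals.
\end{lemma}

\begin{proof}
Outside some disk, the zeros and poles of $g'/g$ are those of $\psi$. In particular, $g'$ has only finitely many non-real zeros. It has finite order, and it has infinitely many real zeros by Rolle's theorem. So Lemma \ref{lemma_LO} also applies to $g'$.

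The zeros of $g''/g'$ are the points of $\cC$. Outside some disk, they are therefore real and interlace with the zeros of $g'$. Hence all but finitely many intervals $T$ between consecutive zeros of $g'$ contain exactly one point of $\cC$, and only finitely many points of $\cC$ lie in no such interval. If $T$ is far from the origin and neither endpoint is a zero of $g$, then both endpoints are zeros of $\psi$. In that case $T$ contains a pole of $\psi$, which is a zero of $g$.
\end{proof}

Lemmas \ref{lemma_barna} and \ref{lemma_regular} prove the first assertion of Theorem \ref{thm_real}. For each regular interval, let $I$ and $a$ be as in Lemma \ref{lemma_barna}, and let $\cI$ be the union of all the sets $\overline I\setminus\{a\}$. Let $\cP_0$ consist of the non-real zeros of $g$ and the orbits of the finitely many points of $\cC$ that lie in no regular interval. Then
\begin{equation}\label{eq_P}
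\cP\subset\cP_0\cup\cI\cup\{x\in\dR:\,g(x)=0\}.
\end{equation}

\section{Disks around the critical orbits}\label{sec_disks}

In this section, we assume the hypothesis on $\cC$ made in Theorem \ref{thm_real}. For $\eta>0$, let
\[
\cF_\eta:=\{z:\,\cD(z,\eta\rho(z))\subset\cF(f)\}.
\]
By Lemma \ref{lemma_oneorbit}, there is $\delta_0\in(0,1]$ with $\cP_0\subset\cF_{\delta_0}$. We will show that $\cI\subset\cF_\delta$ for some $\delta>0$. The difficulty is that an orbit in $\cI$ may need arbitrarily many steps to approach its limit. We first consider three steps at a time.

\begin{lemma}\label{lemma_dichotomy}
There is $C\ge1$ such that for every $x\in\cI\setminus\cF_{1/C}$, the points $x_k=f^k(x)$ satisfy the following conditions:
\begin{enumerate}[(i)]
\item $\rho(x)/C\le\rho(t)\le C\rho(x)$ for all $t$ in the closed interval between $x_0$ and $x_3$;
\item $\rho(x)/C\le|x_{k+1}-x_k|\le C\rho(x)$ for $k=0,1,2$;
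\item $|f'|\le C$ in $\cD(x,\rho(x)/C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the assertion fails with $C=j$ at a point $y_j\in\cI$. Each $\overline I$ is a compact subset of $\cF(f)$, and a bounded set meets only finitely many of these intervals. Hence $|y_j|\to\infty$. We may assume that $y_j\to+\infty$, so that $g$ has infinitely many positive zeros, and that $g_{y_j}\to G$. Let $a_j$ be the limit of the orbit of $y_j$. We assume that $a_j<y_j$ for all $j$; the opposite case is analogous. We may also assume that
\[
(a_j-y_j)/\rho(y_j)\to\omega\in[-\infty,-1].
\]

In $(a_j,y_j]$ we have $gg'>0$ and $gg''\ge0$. Since $\rho(y_j)=o(y_j)$ and the large zeros of $g$ are real, Hurwitz's theorem shows that $G\neq0$ in $(\omega,0]$. Also, $GG'\ge0$ and $GG''\ge0$ there. By Lemma \ref{lemma_reallimit}, it follows that $GG'>0$ in $(\omega,0]$. So the Newton map $F$ of $G$ is analytic and non-decreasing in $(\omega,0]$, and $\omega\le F(t)<t$ in this interval.

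If $F$ is constant, then $G$ is a polynomial of degree one. By Lemma \ref{lemma_limit}(ii), $y_j\in\cF_1$ for large $j$, a contradiction. Otherwise $F$ is strictly increasing in $(\omega,0]$, and hence
\[
0>F(0)>F^2(0)>F^3(0)>\omega.
\]
Now $\rho_G$ is positive on $[F^3(0),0]$, and $F$ is holomorphic near this interval. By Lemma \ref{lemma_limit}(i), conditions (i)--(iii) hold at $y_j$ with a fixed constant for all large $j$. This is again a contradiction.
\end{proof}

\begin{lemma}\label{lemma_disks}
There is $\delta>0$ with $\cI\subset\cF_\delta$.
\end{lemma}

\begin{proof}
Only finitely many immediate basins of zeros meet $\cP_0$. The intervals $\overline I$ lying in these basins form a compact subset of $\cF(f)$, so we may disregard them. Let $I$ be one of the other intervals, let $a$ be the corresponding zero, and put $\theta=\delta_0/4$.

If $t\in\overline I$ and $p\in\cP_0\cap\cD(t,\theta\rho(t))$, then \eqref{eq_incl} shows that $p$ and $t$ lie in the same Fatou component. We have excluded this. By \eqref{eq_P}, we conclude that
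\begin{equation}\label{eq_Preal}
\cP\cap\cD(t,\theta\rho(t))\subset\dR\qquad\text{for all }t\in\overline I.
\end{equation}

Let $C$ be as in Lemma \ref{lemma_dichotomy}. Let $x_0\in\overline I\setminus\{a\}$ with $x_0\notin\cF_{1/C}$, and put $x_k=f^k(x_0)$. Since $x_k\to a$ and $\rho(x_k)\to0$, there is $k\ge0$ with $x_k\notin\cF_{1/C}$ and $x_{k+1}\in\cF_{1/C}$. Conditions (i)--(iii) of Lemma \ref{lemma_dichotomy} hold at both $x_0$ and $x_k$.

Let $\varphi$ be the inverse of $f^k|_I$. It is real analytic in the open interval between $x_k$ and $x_{k+3}$. Let $J$ be the closed interval between $x_{k+1}$ and $x_{k+2}$, and put $r=\theta\rho(x_k)/C$. Let $t\in J$. By (ii), $\varphi$ is analytic along the real diameter of $\cD(t,r)$. By (i) and \eqref{eq_Preal}, the open upper and lower halves of this disk contain no point of $\cP$. So $\varphi$ extends to both halves, by Lemma \ref{lemma_asympt}. The extension is a branch of $f^{-k}$ and is therefore univalent in $\cD(t,r)$.

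By \eqref{eq_koebe1}, we have $|\varphi''/\varphi'|\le4/r$ on $J$. The length of $J$ is at most $C\rho(x_k)$, so $|\varphi'|$ varies on $J$ by a factor of at most $K=\exp(4C^2/\theta)$. Since $\varphi$ maps $J$ onto the interval between $x_1$ and $x_2$, we get
\[
\frac{\rho(x_0)}C\le|x_2-x_1|\le KC\rho(x_k)|\varphi'(x_{k+1})|.
\]
As $x_{k+1}\in\cF_{1/C}$, condition (i) shows that $\cD(x_{k+1},r/C)\subset\cF(f)$. Applying $\varphi$ and using \eqref{eq_koebe1}, we find that
\[
\cD(x_1,c\rho(x_0))\subset\cF(f),\qquad\text{where }c=\frac{\theta}{4KC^4}.
\]
By (iii), $f$ maps $\cD(x_0,c\rho(x_0)/C)$ into this disk. So $x_0\in\cF_{c/C}$, and $c/C$ depends neither on $x_0$ nor on $I$.
\end{proof}

\section{Proofs of Theorems \ref{thm_LP} and \ref{thm_real}}\label{sec_proof}

\begin{proof}[Proof of Theorem \ref{thm_real}]
The first assertion was proved in Section \ref{sec_sing}. The function $g$ has bounded local growth by Lemma \ref{lemma_growth}, and $f$ is transcendental because $g$ has infinitely many zeros. Condition \eqref{eq_H} follows from \eqref{eq_P} and Lemmas \ref{lemma_oneorbit} and \ref{lemma_disks}. By Theorem \ref{thm_general}, $\cJ(f)$ has measure zero, and every Fatou component is eventually mapped into one that meets $\cP$. The components meeting $\cP$ are periodic or preperiodic, so there are no wandering domains.

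If $f^n(\xi)$ has a finite limit for every $\xi\in\cC$, then these limits are zeros of $g$. In that case $\cP$, and hence all of $\cF(f)$, lies in the basins of the zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_LP}]
The class $\LP$ is closed under differentiation, so $\cC\subset\dR$. By \eqref{eq_LP}, applied to $g$ and to $g'$, the functions $L:=g'/g$ and $g''/g'$ have negative derivative on $\dR$ away from their poles.

We first discuss decaying half-lines. Since $g$ has infinitely many zeros, they can occur in at most one direction, and by symmetry we consider the positive one. As $L$ decreases, $g$ has a decaying half-line in this direction if and only if there is $c\in\dR$ to the right of all zeros of $g$ with $L(c)=0$. In that case,
\[
L(z)=-2\alpha(z-c)+\sum_{g(a)=0}\left(\frac1{z-a}-\frac1{c-a}\right),
\]
where the zeros are counted with multiplicity. For $\re z>c$ we have $|z-a|>c-a$. Hence $\re L(z)<0$, and so $\re f(z)>\re z$. Thus $f$ maps the half-plane $\re z>c$ into itself, and the real orbits in this half-plane tend to $+\infty$. So the half-plane lies in an invariant Baker domain $U$.

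Now let $\xi\in\cC$, and let $T$ be the component of $\{x\in\dR:g'(x)\ne0\}$ containing $\xi$. In $T$, the product $g'(x)g''(x)$ has the sign of $\xi-x$. If $\overline T$ contains a zero of $g$, then $f^n(\xi)$ converges to this zero by Lemma \ref{lemma_barna}. Otherwise $L$ is decreasing in $T$ and vanishes at each finite endpoint. Then $T$ is a half-line, say $T=(c,\infty)$, and $c$ is as above. So $g$ has a decaying half-line and $\xi\in U$.

Theorem \ref{thm_real} now shows that $\cJ(f)$ has area zero and that there are no wandering domains. By its proof, every Fatou component is eventually mapped into one that meets $\cP$, that is, into the immediate basin of a zero or into $U$. This gives the description of $\cF(f)$ in (i) and (ii).

It remains to show that $\cJ(f)\cap\dR$ has length zero. We use the notation of Section \ref{sec_zero}, where now $\cA=\cF(f)$. Let $E=\cJ(f)\cap\dR$ if the zeros of $g$ are unbounded in both directions. If they are bounded above, let $E=\cJ(f)\cap(-\infty,X]$ for a large $X$. Define $E$ symmetrically if they are bounded below.

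Every infinite orbit in $\cJ(f)\cap\dR$ visits $E$ infinitely often. Indeed, suppose that the zeros are bounded above. Then either $(X,\infty)\subset U$, or $L>0$ and hence $f(x)<x$ in $[X,\infty)$. In the latter case no orbit can remain in $[X,\infty)$, since it would converge to a fixed point there. By Lemma \ref{lemma_density}, it therefore suffices to find $M$ such that every point of $E$ is $M$-good by means of a real curve.

Suppose that there is no such $M$, and choose $x_j\in E$ for which $M=j$ fails. If a subsequence converges to some $x\in E$, we can join its terms along $\dR$ to a fixed point in the basin of the zero of $g$ nearest to $x$, by segments of bounded $\rho$-length. This is impossible. So we may assume that $x_j\to+\infty$, that $g$ has infinitely many positive zeros, and that $g_{x_j}\to G$. Let $S$ be the component of $\{t\in\dR:G(t)\neq0\}$ containing $0$. We claim that there are $b\in S$ and $\eta>0$ with
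\begin{equation}\label{eq_realgood}
x_j+\rho(x_j)b\in\cA_\eta\qquad\text{for all large }j.
\end{equation}

If an endpoint of $S$ is a simple zero of $G$, this follows from Lemma \ref{lemma_limit}. Otherwise there is $b\in S$ with $G(b)G''(b)>0$. To see this, take $b$ near an endpoint of $S$ if there is one, as that endpoint is a multiple zero. If $S=\dR$, then by Lemma \ref{lemma_reallimit}, $G'/G$ is an entire function with non-positive imaginary part in the upper half-plane. It is thus a non-zero real polynomial of degree at most one, and $G''/G=(G'/G)'+(G'/G)^2$ is positive at large $b$.

So $gg''>0$ at the points $y_j=x_j+\rho(x_j)b$ for large $j$, and $y_j\to+\infty$. We have $g'(y_j)\ne0$, since $g''/g=L'<0$ at the zeros of $L$. By Lemmas \ref{lemma_regular} and \ref{lemma_barna}, $y_j\in\cI$ for large $j$. Lemma \ref{lemma_disks} now yields \eqref{eq_realgood}.

By Lemma \ref{lemma_limit}, the real segments from $x_j$ to $x_j+\rho(x_j)b$ have bounded $\rho$-length. Together with \eqref{eq_realgood}, this contradicts the choice of $x_j$. Hence $\cJ(f)\cap\dR$ has at most countably many points of linear density, and its linear measure is zero.
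\end{proof}

\begin{thebibliography}{99}
\bibitem{BFJK18} K. Bara\'nski, N. Fagella, X. Jarque and B. Karpi\'nska, Connectivity of Julia sets of Newton maps: a unified approach, \emph{Rev. Mat. Iberoam.} 34 (2018), 1211--1228.
\bibitem{BFJK20} K. Bara\'nski, N. Fagella, X. Jarque and B. Karpi\'nska, Fatou components and singularities of meromorphic functions, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 150 (2020), 633--654.
\bibitem{Ba} B. Barna, \"Uber die Divergenzpunkte des Newtonschen Verfahrens zur Bestimmung von Wurzeln algebraischer Gleichungen I--IV, \emph{Publ. Math. Debrecen} 3 (1953), 4 (1956), 8 (1961), 14 (1967).
\bibitem{B93} W. Bergweiler, Iteration of meromorphic functions, \emph{Bull. Amer. Math. Soc.} 29 (1993), 151--188.
\bibitem{B93N} W. Bergweiler, Newton's method and a class of meromorphic functions without wandering domains, \emph{Ergodic Theory Dynam. Systems} 13 (1993), 231--247.
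\bibitem{BEL} W. Bergweiler, A. Eremenko and J. K. Langley, Real entire functions of infinite order and a conjecture of Wiman, \emph{Geom. Funct. Anal.} 13 (2003), 975--991.
\bibitem{BT} W. Bergweiler and N. Terglane, On the zeros of solutions of linear differential equations of the second order, \emph{J. London Math. Soc.} (2) 58 (1998), 311--330.
\bibitem{Ja} M. Jankowski, Newton's method for solutions of quasi-Bessel differential equations, \emph{Ann. Acad. Sci. Fenn. Math.} 22 (1997), 187--204.
\bibitem{Le} B. Ja. Levin, \emph{Distribution of Zeros of Entire Functions}, Amer. Math. Soc., Providence, 1980.
\bibitem{LO} B. Ja. Levin and I. V. Ostrovskii, The dependence of the growth of an entire function on the distribution of the zeros of its derivatives, \emph{Amer. Math. Soc. Transl.} (2) 32 (1963), 323--357.
\bibitem{McM} C. McMullen, Area and Hausdorff dimension of Julia sets of entire functions, \emph{Trans. Amer. Math. Soc.} 300 (1987), 329--342.
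\bibitem{Po} Ch. Pommerenke, \emph{Univalent Functions}, Vandenhoeck \& Ruprecht, G\"ottingen, 1975.
\bibitem{Sm} S. Smale, On the efficiency of algorithms of analysis, \emph{Bull. Amer. Math. Soc.} 13 (1985), 87--121.
\bibitem{St} G. M. Stallard, Entire functions with Julia sets of zero measure, \emph{Math. Proc. Cambridge Philos. Soc.} 108 (1990), 551--557.
\bibitem{Wo} M. Wolff, A class of Newton maps with Julia sets of Lebesgue measure zero, arXiv:2101.08045.
\bibitem{Wong} S. Wong, Newton's method and symbolic dynamics, \emph{Proc. Amer. Math. Soc.} 91 (1984), 245--253.
\bibitem{Za} L. Zalcman, A heuristic principle in complex function theory, \emph{Amer. Math. Monthly} 82 (1975), 813--817.
\end{thebibliography}

\end{document}
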